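# A one-page proof of entropy absorption under the Hadamard transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haghighatshoar, Abbe and Telatar proved that a vanishing fraction of the rows of a Hadamard matrix, chosen deterministically, preserves almost all the entropy of an i.i.d. integer source. The difficulty lies in a conditional entropy power inequality. We prove that inequality directly, with the side information in place, by centring at the conditional median and comparing the sign of a summand with the sign of the sum. The whole proof uses only the basic rules for entropy and Pinsker's inequality, and it covers every discrete real source of finite entropy. In a separate section we show that, for non-constant integer sources of finite variance, the number of selected rows has order exactly $N/\sqrt{\log N}$.

## 1. The theorem, earlier proofs, and what is new

Logarithms are natural; a change of base only rescales $\epsilon$ below. The binary entropy function is $h$, and $\operatorname{sgn}0=0$.

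Let $X_1,X_2,\dots$ be i.i.d. discrete real random variables with $H_0=H(X_1)<\infty$. For $N=2^n$ put

$$
J_N=\begin{pmatrix}1&1\\-1&1\end{pmatrix}^{\otimes n},\qquad Y_1^N=J_NX_1^N,\qquad H_{n,i}=H(Y_i\mid Y_1^{i-1}).
$$

Fix $\epsilon>0$. Let $\bar J_N$ consist of the rows $i$ of $J_N$ with $H_{n,i}>\epsilon$, and let $m_N$ be their number.

**Theorem 1 (absorption).** *For every $n\ge1$ we have $H(X_1^N\mid \bar J_NX_1^N)<\epsilon N$. Moreover, $m_N/N\to0$.*

For sources with finite support in $\mathbb Z$, this is the main theorem of Haghighatshoar, Abbe and Telatar [1, Theorem 1]. In their terminology, the family $\{\bar J_N\}$ is $\epsilon$-REP with measurement rate $0$.

### Earlier proofs

The proof in [1] replaces $J_N$ by a triangular matrix, applies martingale convergence to Arıkan's entropy process [2], and identifies the limit through an entropy power inequality on $\mathbb Z$. The last step needs that inequality *with side information*, which the same authors established in [3, Theorem 3]. Their proof has two stages:

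1. Four lemmas and a min–max argument give an inequality for two different distributions without side information.
2. Three more lemmas and a second min–max argument restore the side information. These include a Carathéodory reduction to binary side information.

Together, [1] and [3] form the simplest complete proof that I know in the literature.

Yuan et al. [4] extend absorption to mixed sources by a longer argument, using stopping times and another entropy power inequality. For finitely supported variables, stage 1 could also be replaced by the inverse theorem of Green, Manners and Tao for small entropic Ruzsa distance [5, Proposition 1.3]. That theorem rests on entropic Ruzsa calculus and Freiman's $3/2$ theorem.

Sriramu, Gavalakis, Kontoyiannis and Wagner [6] prove an analogue of Theorem 1 on compact connected abelian groups, with rate $O((\log N)^{-1/12})$. Their version of stage 2 is shorter, but they import stage 1 from another paper. The sharp entropy power inequalities of Tao [7] and of [8] concern large entropy, whereas Theorem 1 needs a gap at every positive entropy.

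### What is new

The proof below has neither of the two stages. Lemma 2 obtains the conditional inequality from two short estimates on one number: the probability $p$ that the variable differs from its conditional median. The new step is the sign estimate (2). The proof needs no unconditional entropy power inequality, no reduction of the side information, no optimisation, no auxiliary matrix and no martingale convergence theorem.

The remaining ingredients are known. Estimate (3) is a conditional form of the bound for "spiky" distributions in [1, 3], and those papers also use Pinsker's inequality. The recursion (5) is Arıkan's [2]. Replacing martingale convergence by a bounded monotone average follows Alsan and Telatar [9]. Apart from textbook facts [10], everything used is proved here.

Sections 2 and 3 contain the entire proof of Theorem 1. Section 4 is a supplement that determines the order of $m_N$, which to my knowledge was not known.

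## 2. Adding an independent copy increases conditional entropy

**Lemma 2.** *Let $(U,S)$ and $(U',S')$ be i.i.d. discrete pairs, with $U$ real and $\eta=H(U\mid S)<\infty$. Put*

$$\Delta=H(U+U'\mid S,S')-\eta .$$

*Then $\Delta\ge0$. For each $\epsilon>0$ there is a $\delta>0$, depending only on $\epsilon$, such that $\eta\ge\epsilon$ implies $\Delta\ge\delta$.*

**Proof.** Subtract from $U$ a median of its conditional law given $S$, and do the same for $U'$. This changes neither $\eta$ nor $\Delta$, so we may assume that $0$ is a conditional median. Write

$$T=U+U',\qquad W=(S,S'),\qquad p=\mathbb P(U\ne0).$$

Since $H(T\mid U,W)=H(U'\mid S')=\eta$, we have

$$
\Delta=I(U;T\mid W)=\eta-H(U\mid T,W). \tag{1}
$$

In particular $\Delta\ge0$.

*Small $\Delta$ forces small $p$.* Let $\sigma=\operatorname{sgn}U$ when $U\neq0$. When $U=0$, choose $\sigma=\pm1$ by a fresh coin, with a bias depending on $S$, so that $\mathbb P(\sigma=1\mid S)=\frac12$. This is possible because $0$ is a conditional median. Define $\sigma'$ in the same way from $(U',S')$, with an independent coin.

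The sign $\sigma$ is fair and independent of $W$, and it is independent of $T$ given $(U,W)$. By data processing,

$$I(\sigma;T)\le I(\sigma;T,W)=I(\sigma;T\mid W)\le I(U;T\mid W)=\Delta .$$

If $\sigma=\sigma'$, there is no cancellation in the sum: $\sigma T=|U|+|U'|$. By symmetry between the two copies,

$$
\mathbb E[\sigma\operatorname{sgn}T]
=\mathbb E\Big[\frac{\sigma+\sigma'}2\operatorname{sgn}T\Big]
\ge\mathbb P(\sigma=\sigma',\,U\ne0)=\frac p2 .
$$

This expectation would be $0$ if $\sigma$ and $T$ were independent. So their joint law $P$ is at $\ell_1$-distance at least $p/2$ from the product $Q$ of their laws. Pinsker's inequality gives $\|P-Q\|_1^2\le2D(P\|Q)=2I(\sigma;T)$, and hence

$$
p^2\le8\Delta. \tag{2}
$$

*Small $\Delta$ and $p$ force small $\eta$.* Let $A=\mathbf 1\{U'\ne0\}$. If $A=0$, then $U=T$. Also $A$ is independent of $(U,S)$, so $H(U\mid T,W,A=1)\le\eta$. By (1),

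$$
\eta-\Delta=H(U\mid T,W)\le H(A\mid T)+p\eta\le h(p)+p\eta. \tag{3}
$$

As $\Delta\to0$, (2) gives $p\to0$, and then (3) gives $\eta\le(\Delta+h(p))/(1-p)\to0$. Both bounds are uniform in the law of $(U,S)$. ∎

## 3. Proof of Theorem 1

**The recursion.** Let $U_1^N$ and $(U')_1^N$ be the images under $J_N$ of the odd-indexed and the even-indexed entries of $X_1^{2N}$. These two vectors are i.i.d. Since $J_{2N}=J_N\otimes J_2$, the vector $Y_1^{2N}=J_{2N}X_1^{2N}$ satisfies

$$
Y_{2i-1}=U_i+U_i',\qquad Y_{2i}=U_i'-U_i. \tag{4}
$$

Thus $(Y_{2i-1},Y_{2i})$ and $(U_i,U'_i)$ determine each other. Knowing $Y_1^{2i-2}$ is therefore the same as knowing $S=U_1^{i-1}$ and $S'=(U')_1^{i-1}$, and the chain rule gives $H_{n+1,2i-1}+H_{n+1,2i}=2H_{n,i}$. If $\Delta_{n,i}$ denotes the gap in Lemma 2 for the pair $(U_i,S)$, then

$$
H_{n+1,2i-1}=H_{n,i}+\Delta_{n,i},\qquad H_{n+1,2i}=H_{n,i}-\Delta_{n,i}. \tag{5}
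$$

In particular $\sum_iH_{n,i}=NH_0$.

**Few rows are selected.** Let $a_n=\frac1N\sum_ie^{-H_{n,i}}\le1$. By (5),

$$
a_{n+1}-a_n=\frac1N\sum_ie^{-H_{n,i}}(\cosh\Delta_{n,i}-1)\ge0 .
$$

So $(a_n)$ converges, and $a_{n+1}-a_n\to0$.

Fix $M>\epsilon$. At most $NH_0/M$ indices have $H_{n,i}>M$. By Lemma 2, each index with $\epsilon<H_{n,i}\le M$ contributes at least $e^{-M}(\cosh\delta-1)$ to the last sum. Hence

$$
\frac{m_N}N\le\frac{H_0}M+\frac{e^M(a_{n+1}-a_n)}{\cosh\delta-1}.
$$

Letting $n\to\infty$ and then $M\to\infty$ gives $m_N/N\to0$.

**Little entropy is lost.** Let $K$ be the set of selected rows. Since $J_N$ is invertible and conditioning reduces entropy,

$$
H(X_1^N\mid\bar J_NX_1^N)=\sum_{i\notin K}H\big(Y_i\mid Y_1^{i-1},(Y_j)_{j\in K}\big)\le\sum_{i\notin K}H_{n,i}\le\epsilon N .
$$

Equality at the last step would require $H_{n,1}=H_{n,2}=\epsilon$. By (5), this means $H_{n-1,1}=\epsilon$ and $\Delta_{n-1,1}=0$, which Lemma 2 excludes. ∎

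## 4. Supplement: the order of $m_N$

Nothing in this section is needed for Theorem 1.

**Theorem 3.** *Fix the source and $\epsilon>0$. Then $m_N=O(N/\sqrt{\log N})$. If $X_1$ is integer-valued with variance $v\in(0,\infty)$, then $m_N=\Theta(N/\sqrt{\log N})$.*

### 4.1 A linear form of Lemma 2

**Lemma 4.** *In the setting of Lemma 2,*

$$\Delta\ge\frac{\eta}{65+16\eta}\ge\kappa\min(\eta,1),\qquad\text{where }\kappa=\tfrac1{81}.$$

**Proof.** Keep the notation of Section 2, and let $g(T)=\mathbb E[\sigma\mid T]$. Pinsker's inequality, applied for each value of $T$, gives $\mathbb E\,g(T)^2\le2I(\sigma;T)\le2\Delta$. Since $\mathbb P(T\ne0)\le2p$, Cauchy–Schwarz gives

$$p^2/4\le\big(\mathbb E[g(T)\operatorname{sgn}T]\big)^2\le2\Delta\cdot2p .$$

Thus $p\le16\Delta$.

Next, as in [5, Lemma 5.1], let $B=\mathbf 1\{U\ne0,\ U'\ne0\}$. When $T=0$ we have $A=B$. Therefore

$$H(A\mid T)\le H(B)+H(A\mid T,B)\le h(p^2)+2p\log2\le4p,$$

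where we used $h(p^2)\le2p^2\log(1/p)+p^2\le2p$. Now (3) gives $\eta-\Delta\le p(4+\eta)\le16\Delta(4+\eta)$, which rearranges to the claim. ∎

### 4.2 The upper bound

Let $\xi_1,\xi_2,\dots$ be independent fair signs. Start from $i_0=1$. Set $i_{k+1}=2i_k-1$ if $\xi_{k+1}=1$, and $i_{k+1}=2i_k$ otherwise. Write $I_k=H_{k,i_k}$ and $D_k=\Delta_{k,i_k}$. By (5),

$$I_{k+1}=I_k+\xi_{k+1}D_k .$$

So $(I_k)$ is a nonnegative martingale of mean $H_0$, and $m_N/N=\mathbb P(I_n>\epsilon)$.

For $x>0$ and $0\le d\le x$, the binomial series gives

$$\sqrt x-\tfrac12\big(\sqrt{x+d}+\sqrt{x-d}\big)\ge \frac{d^2}{8x^{3/2}}.$$

By Lemma 4, it follows that $\mathbb E\sqrt{I_k}-\mathbb E\sqrt{I_{k+1}}\ge\frac{\kappa^2}8\,\mathbb E[\sqrt{I_k};\,I_k\le1]$. Summing over $k$,

$$
\sum_{k<n}\mathbb E\big[\sqrt{I_k};\,I_k\le1\big]\le8\sqrt{H_0}/\kappa^2. \tag{6}
$$

Next let $f(x)=1-e^{-x/\sqrt n}$. Again by Lemma 4,

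$$
\mathbb Ef(I_k)-\mathbb Ef(I_{k+1})=\mathbb E\Big[e^{-I_k/\sqrt n}\Big(\cosh\frac{D_k}{\sqrt n}-1\Big)\Big]\ge\frac{\kappa^2}{2en}\,\mathbb P(1<I_k\le\sqrt n).
$$

Sum over $k<n$, using $f(H_0)\le H_0/\sqrt n$. Adding Markov's bound $\mathbb P(I_k>\sqrt n)\le H_0/\sqrt n$ for each $k$ gives

$$
\sum_{k<n}\mathbb P(I_k>1)\le(1+2e/\kappa^2)H_0\sqrt n. \tag{7}
$$

The sequence $b_k=\mathbb E\min(\sqrt{I_k},1)$ is nonincreasing, by Jensen's inequality. By (6) and (7), $nb_n\le\sum_{k<n}b_k=O(\sqrt n)$. Hence

$$m_N/N\le b_n/\min(\sqrt\epsilon,1)=O(n^{-1/2}).$$

### 4.3 The lower bound

Assume that $X_1$ is integer-valued with variance $v\in(0,\infty)$, so that $H_0>0$. We first bound $I_k$ in terms of the simple random walk $R_k=\xi_1+\dots+\xi_k$.

Fix a path to an index $i$ at level $k$, and let $w=(k-R_k)/2$ be its number of steps equal to $-1$. Then $Y_1^{i-1}$ determines $Y_i$ modulo $2^w$. This follows by induction from (4): a sum step preserves the modulus, and a difference step doubles it because $Y_{2i}=Y_{2i-1}-2U_i$.

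Let $Z$ be the integer nearest to $2^{-w}(Y_i-\mathbb EY_i)$, with ties rounded up. Together, $Z$ and $Y_1^{i-1}$ determine $Y_i$, so $H_{k,i}\le H(Z)$. Rounding at most doubles the absolute value, and $\operatorname{Var}Y_i=2^kv$. Thus

$$\mathbb E|Z|\le\mu:=2\sqrt v\,2^{R_k/2}.$$

Gibbs' inequality, with the law on $\mathbb Z$ proportional to $(\mu/(1+\mu))^{|z|}$, gives

$$H(Z)\le\log(1+2\mu)+\mu\log(1+1/\mu).$$

Consequently $I_k\le F(R_k)$, where $F$ depends only on $v$, $F(r)\to0$ as $r\to-\infty$, and $F(r)=O(r)$ as $r\to+\infty$.

Choose an integer $L\ge1$ with $F(-L)\le H_0/2$. Then choose $C$ with $F(r)\le C(r+L)$ for all integers $r>-L$. Let $\tau$ be the first time $k$ with $R_k=-L$. By the reflection principle,

$$\mathbb P(\tau>n)=\mathbb P(-L<R_n\le L)=O(n^{-1/2}).$$

Stopping the martingale $(R_k+L)^2-k$ at the bounded time $n\wedge\tau$ gives

$$\mathbb E[(R_n+L)^2;\,\tau>n]=L^2+\sum_{k<n}\mathbb P(\tau>k)=O(\sqrt n).$$

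So $\mathbb E[I_n^2;\,\tau>n]=O(\sqrt n)$.

Finally, stop $(I_k)$ at $n\wedge\tau$ and use $I_\tau\le H_0/2$. With Cauchy–Schwarz, this gives

$$
\frac{H_0}2\le\mathbb E[I_n;\,\tau>n]\le\epsilon\,\mathbb P(\tau>n)+\Big(\mathbb E[I_n^2;\,\tau>n]\;\mathbb P(I_n>\epsilon)\Big)^{1/2}.
$$

The first term on the right tends to $0$. Hence $m_N/N=\mathbb P(I_n>\epsilon)\ge c/\sqrt n$ for some $c>0$ and all large $n$. This proves Theorem 3. ∎
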